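\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\renewcommand{\t}{\tau}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sturm bounds for mock modular forms]{Sturm bounds for mock and mixed mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke, Imamo\={g}lu and T\'oth, and Jeon, Kang and Kim, constructed mock modular forms of weights $1/2$ and $3/2$ whose coefficients are sums of cycle integrals. Choi and Lim showed that all the coefficients of such a form together determine its shadow. We bound the number of coefficients needed. A mock modular form of non-integral weight on $\G_0(M)$ is determined by $O(nM(\log 2M)^6)$ coefficients when it and its shadow have poles of order less than $n$. This is optimal up to the logarithm. For mixed mock modular forms on any subgroup of finite index we obtain a bound which is polynomial in the index and quadratic in $n$, and the exponent of $n$ is optimal. As an application, we prove that the regularized inner products on the Borcherds and Zagier bases are non-degenerate in an effective sense.
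\end{abstract}
\maketitle

\section{Introduction}

A holomorphic modular form of weight $k$ on a subgroup of index $\mu$ in $SL_2(\Z)$ is zero if its Fourier coefficients vanish up to the exponent $k\mu/12$. This consequence of the valence formula is known as the Sturm bound \cite{Sturm}, and it reduces identities between coefficients to finite computations (see \cite{Craig} for extensions and references). Many arithmetic generating series, however, are only mock modular. Such a series is not modular and its completion is not holomorphic, so the valence formula applies to neither. One normally computes the shadows by other means, and uses the Sturm bound after they have cancelled.

Traces of singular moduli and their real quadratic analogues give basic examples. Let $\t=x+iy$ lie in the upper half-plane $\H$, let $q=e(\t)=e^{2\pi i\t}$, and let $d,D$ denote discriminants. The plus spaces $M^!_{1/2}$ and $M^!_{3/2}$ of weakly holomorphic forms on $\G_0(4)$ have the bases
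$$f_d=q^d+O(q)\quad(d\le0),\qquad g_D=q^{-D}+O(1)\quad(D>0)$$
of Borcherds \cite{B} and Zagier \cite{Zagier}, whose coefficients are given by traces of singular moduli. Duke, Imamo\={g}lu and T\'oth \cite{DIT} in weight $1/2$, and Jeon, Kang and Kim \cite{JKK1} in weight $3/2$, added to them the mock modular forms
$$f_d=\sum_{D>0}a(D,d)q^D\quad(d>0),\qquad g_D=\sum_{d\le0}b(D,d)q^{|d|}\quad(D\le0),$$
with shadows proportional to $g_d$ and $f_D$. The numbers $a(D,d)$ are expressed by cycle integrals of the $j$-function \cite{DIT}, and the $b(D,d)$ by class numbers and cycle integrals of a sesqui-harmonic Maass form \cite{JKK2}. Both are also regularized Petersson inner products of the shadows \cite{DIT2,JKK2}.

It is natural to ask how much of the shadow such coefficients retain. Bringmann, Diamantis and Ehlen \cite{BDE} showed that the radical of the regularized inner product consists of the shadows of the harmonic weak Maass forms with zero holomorphic part. Choi and Lim \cite{CL}, using the cohomology of \cite{BCD}, proved that there is no non-zero form of this kind in half-integral weight. That statement involves infinitely many coefficients, and as far as we know no bound was available for the number required.

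To state our bounds, let $\G\ni-I$ be a subgroup of index $\mu$ in $SL_2(\Z)$. All forms may carry an arbitrary unitary multiplier system. Put
$$Y(\t)=\max\Big\{1,\ \max_{\beta\in SL_2(\Z)}\im\beta\t\Big\}.$$
For $n\ge1$, we say that a weakly holomorphic form $h$ of weight $\kappa$ has \emph{type $n$} if $y^{\kappa/2}|h(\t)|=O(e^{2\pi nY(\t)})$. A harmonic weak Maass form $F$ has type $n$ if $F$ and its shadow $\xi_kF$ both satisfy this bound in their respective weights. This is the case when, at every cusp, the holomorphic part and the shadow have poles of order less than $n$ in the variable $q$. We write $F^+=\sum c^+(m)q^m$ for the holomorphic part at $\infty$.

\begin{thm}\label{main1}
For each $k\in\R\setminus\Z$ there is a constant $C$ with the following property. Let $F$ be a harmonic weak Maass form of weight $k$ and type $n$ on $\G$ such that $c^+(m)=0$ for $n<m\le N$. Then $F=0$ in each of the following cases:
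\begin{enumerate}
\item $\G=\G_0(M)$ and $N\ge CnM(\log 2M)^6$;
\item $\G$ is arbitrary and $N\ge Cn\mu^7$.
\end{enumerate}
\end{thm}

The hypothesis concerns a single cusp and requires no knowledge of the shadow beyond its type. For large $n$ the bound in (1) is optimal apart from the logarithm. The assumption $k\notin\Z$ cannot be dropped, because the complex conjugate of $j-744$ is harmonic of weight $0$ and has zero holomorphic part.

Class number relations and indefinite theta series lead to \emph{mixed} mock modular forms, which are sums of products of modular and mock modular forms \cite{DMZ}. For these we have a bound that is independent of the number of products.

\begin{thm}\label{main2}
For $k\in\R\setminus\Z$ and $\ell\in\R$ there is a constant $C$ with the following property. Let $F_1,\dots,F_s$ be harmonic weak Maass forms of weight $k$ and multiplier $v$. Let $h_1,\dots,h_s$ be weakly holomorphic of weight $\ell$ and multiplier $v'$, and let $h_0$ be weakly holomorphic of weight $k+\ell$ and multiplier $vv'$. Suppose that all are forms of type $n$ on $\G$, and that
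$$f=h_0+\sum_{i=1}^sh_iF_i^+=O(q^N)\qquad\text{with}\quad N\ge Cn^2\mu^{15}.$$
Then $f=0$, and $\sum_{i=1}^s h_i(\rho)\overline{\xi_kF_i(\t)}=0$ for all $\rho,\t\in\H$.
\end{thm}

The exponent $2$ of $n$ is optimal, already for the span of the products $j^if_d$. Thus Theorem \ref{main2} is a multiplicity estimate of the kind known for quasimodular forms \cite{Nes}, although its proof uses no differential equation for $f$.

Returning to the examples above, we obtain an effective form of the non-degeneracy of the inner product. We use the regularization of \cite{BDE}, which extends that of \cite{DIT2,JKK2}.

\begin{thm}\label{main3}
There is an absolute constant $C$ such that for all $n\ge1$ the following hold.
\begin{enumerate}
\item If $f=\sum_{-n<d\le0}x_df_d$, then $\displaystyle\sum_{-Cn\le D<-n}|(f_D,f)^{reg}|\ge e^{-Cn}\max_d|x_d|$.
\item If $g=\sum_{0<d<n}x_dg_d$, then $\displaystyle\sum_{n<D\le Cn}|(g_D,g)^{reg}|\ge e^{-Cn}\max_d|x_d|$.
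\end{enumerate}
\end{thm}

In particular, the matrices $(a(D,d))$ and $(b(d,D))$ with $|d|<n<|D|\le Cn$ have full rank. Our results do not decide whether any of these numbers is transcendental, and that question remains open. The constants $C$ are effective but we have not computed them, and we do not claim that the exponents $7$ and $15$ are optimal.

The proofs rest on the period function of $F^+$, which is exponentially small when many coefficients vanish. It can be continued to the lower half-plane on either side of its branch point. Since $k\notin\Z$, the two continuations recover a fractional integral of the shadow. This device comes from the work of Lewis and Zagier \cite{LZ} on Maass wave forms, and the fractional integral is the one in \cite{LaZ}. We make it quantitative, and then spread the resulting estimate over the modular curve by means of the spectral gap. The gap is used for a related purpose in Abramovich's bound for the gonality \cite{Ab}.

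Section 2 contains estimates for Eichler integrals and the consequence of the spectral gap that we need. Section 3 bounds the shadow in terms of the period functions. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 4, 5 and 6, where the optimality statements are also justified.

\section{Maass forms and Eichler integrals}

The letters $C$ and $\eta$ denote large and small positive constants, which may change from line to line. They depend only on the weights and, in a statement involving a constant $A$, on $A$. We put $L=\log2\mu$. For a function of weight $\kappa$ we write
$$|F|_\kappa=y^{\kappa/2}|F|,\qquad \|F\|=\sup_{Y\le2}|F|_\kappa .$$
We extend $Y$ to the lower half-plane $\H^-$ by $Y(\bar\t)=Y(\t)$. Note that $Y\le\max(y,1/y)$ and that $\log Y$ is $1$-Lipschitz for the hyperbolic metric. The discriminant function satisfies
\begin{equation}\label{delta}
\eta e^{-2\pi Y}\le y^6|\Delta|\le Ce^{-\pi Y}.
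\end{equation}
If $h$ is weakly holomorphic of type $n$, the maximum principle at each cusp gives
\begin{equation}\label{growth}
|h|_\kappa\le e^{CnY}\|h\|.
\end{equation}

Let $w$ be the width of the cusp $\infty$. For a given multiplier $v$, Fourier exponents $m$ run over a fixed coset of $w^{-1}\Z$. A harmonic weak Maass form of weight $k$ splits as $F=F^++F^-$, where the $m$-th term of $F^-$ is a multiple of $\G(1-k,-4\pi my)q^m$, or of $y^{1-k}$ if $m=0$. Its shadow $g=\xi_kF=2iy^k\overline{\partial F/\partial\bar\t}$ is weakly holomorphic of weight $2-k$ and multiplier $\bar v$ \cite{BF}. Different authors split the terms corresponding to poles of $g$ differently. Nothing below depends on this choice.

From now on $k\notin\Z$. Let $g$ be any weakly holomorphic form of weight $2-k$, multiplier $\bar v$ and type $n$. For $\s\in\H^-$ set
$$G(\s)=\tfrac i2(2i)^k\,\overline{g(\bar\s)}=\sum_{m\le n}b(m)e(m\s)=G_0(\s)+G_1(\s),$$
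where $G_0$ contains the terms with $|m|\le n$ and $G_1$ those with $m<-n$. The equation $\xi_kF=g$ then reads $\partial F/\partial\bar\t=G(\bar\t)(\t-\bar\t)^{-k}$. For $\g=\sm{*}{*}{c}{d}\in\G$ with $c>0$ we have
\begin{equation}\label{Gmod}
G(\g\s)=v(\g)(c\s+d)^{2-k}G(\s),\qquad -\pi<\arg(c\s+d)<0.
\end{equation}

If $\varphi$ is holomorphic near $\t$, then
$$S[\varphi](\t,\s)=-(\t-\s)^{1-k}\sum_{l\ge0}\frac{\varphi^{(l)}(\t)(\s-\t)^l}{l!\,(l+1-k)}$$
is a primitive of $\varphi(\s)(\t-\s)^{-k}$ in the variable $\s$. Let $\mathcal P$ be the span of the $q^m$ with $|m|\le n$, and put $\|p\|_\infty=\max_{\R}|p|$. For $p\in\mathcal P$ we define the Eichler integral
\begin{equation}\label{defE}
E(\t,\s)=\int_{-i\infty}^{\s}G_1(\zeta)(\t-\zeta)^{-k}d\zeta+S[G_0](\t,\s)+p(\t),
\end{equation}
with all arguments in $(0,\pi)$. It is holomorphic for $\im\s<\min(0,\im\t)$, and $\partial E/\partial\s=G(\s)(\t-\s)^{-k}$. We abbreviate $E(\t)=E(\t,\bar\t)$.

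Suppose that $F$ has type $n$ and $\xi_kF=g$. The terms of $E(\t)$ and $F^-(\t)$ with $m<-n$ agree, and those with $|m|\le n$ differ by multiples of $q^m$. Also $F^+$ has no exponent below $-n$. Hence
\begin{equation}\label{split}
\text{each of }\ F^-\ \text{ and }\ F-\sum_{m>n}c^+(m)q^m\ \text{ equals $E(\t)$ for some }p\in\mathcal P.
\end{equation}

For $\t\in\H^-$ and $\s$ close to $\t$, the difference $R(\t)=E(\t,\s)-S[G](\t,\s)$ does not depend on $\s$. Computing term by term, with the power series of the lower incomplete gamma function, we find
\begin{equation}\label{defR}
R=p+R_1,\qquad R_1(\t)=i^{1-k}\G(1-k)\sum_{m<-n}(2\pi|m|)^{k-1}b(m)e(m\t).
\end{equation}

To estimate these integrals we need paths that avoid the cusps. Given $\s\in\H^-$, the horodiscs at the rational points on which $Y>Y(\s)$ are disjoint and have diameter at most $1$. Descend vertically from $\s$, and replace each chord of such a disc by the shorter arc. We call the result the \emph{standard path} from $\s$. Along it $\im\zeta$ decreases. Its part with $\im\zeta\ge-2$ has length at most $\pi$ and satisfies $Y\le2Y(\s)$, and the rest is vertical.

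\begin{lem}\label{Ebound}
Suppose that $\|g\|+\|p\|_\infty\le1$. If $t=-\im\s\in(0,20]$, $\im(\t-\s)\ge t/4$ and $|\t-\s|\le4t$, then
$$|E(\t,\s)|\le\mu t^{-C}e^{CnY(\s)}.$$
If $t=-\im\t\in(0,10]$, then $|R(\t)|\le\mu t^{-C}e^{CnY(\t)}$.
\end{lem}

\begin{proof}
Integration along $\im\zeta=-1$, where $Y=1$, gives $|b(m)|\le Ce^{2\pi|m|}$. Since $w\le\mu$, the functions $G_0$ and $p$ are at most $\mu e^{Cn}$ in any fixed horizontal strip. Moreover $|G_1(\zeta)|\le C\mu e^{2\pi\im\zeta}$ for $\im\zeta\le-2$. Take the integral in (\ref{defE}) along the standard path, where $|\t-\zeta|\ge t/4$, and on its upper part bound $G_1=G-G_0$ by (\ref{growth}). Bound $S[G_0]$ by Cauchy's inequalities on the disc of radius $2|\t-\s|$ about $\t$. This proves the first assertion. For the second, take $\s=\t-it/2$, and bound $S[G]$ by Cauchy's inequalities on the disc of radius $3t/4$ about $\t$.
\end{proof}

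\begin{lem}\label{decay}
Let $\varphi$ be holomorphic on $\H$, with a Fourier expansion whose exponents are all at least $N\ge0$. Let $A\ge1$. Suppose that in the strip $y\le2$ we have $\varphi=O(y^{-A}e^{AnY})$ with some implied constant, and that $|\varphi|\le By^{-A}$ wherever $Y\le2$. Then
$$|\varphi(\t)|\le By^{-A}e^{CnY(\t)-\pi Ny}\qquad(y\le2).$$
\end{lem}

\begin{proof}
Let $\beta=\sm{*}{*}{c}{d}\in SL_2(\Z)$ with $c>0$. The function $\varphi(\beta z)(cz+d)^{-2A}e^{iAnz}$ is bounded on $\im z\ge2$ and is at most $B$ on the boundary. It is therefore at most $B$ throughout. Hence $|\varphi|\le By^{-A}e^{CnY}$ on the whole strip. By (\ref{delta}) there is a positive integer $\nu\le Cn$ such that $|\Delta^\nu\varphi|\le BC^n(y/2)^{-A-6\nu}$ on the horizontal line at height $y/2$. Apply the maximum principle to $q^{-N}\Delta^\nu\varphi$ above this line, and divide by $|\Delta(\t)|^\nu$ using (\ref{delta}).
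\end{proof}

Give $X=\G\backslash\H$ its hyperbolic probability measure. Let $\lambda\le1/4$ be the largest constant such that $\int|\nabla u|^2\ge\lambda\int u^2$ for all real $u$ of mean zero. For congruence subgroups, $\lambda\ge3/16$ by Selberg \cite{Sel}. In general $\lambda\gg\mu^{-2}$. Indeed, $X$ is tiled by $\mu$ copies of the standard fundamental domain. The Poincar\'e inequality on pairs of adjacent tiles shows that the means of $u$ on any two tiles differ by $O(\mu(\int|\nabla u|^2)^{1/2})$, and the claim follows.

\begin{lem}\label{remez}
Let $\Phi$ be a smooth function of real weight $\kappa$ on $\G$ with $|\Phi|_\kappa=O(e^{AnY})$. Let $\mathcal U$ be a closed subset of $\{Y\le20\mu\}$ whose image in $X$ has measure at least $\theta>0$. Suppose that
$$|\Phi|_\kappa\le\ve e^{AnY}\ \text{ on }\mathcal U,\qquad y\,|\partial\Phi/\partial\bar\t|_\kappa\le\ve e^{AnY}\ \text{ on }\H.$$
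Then $\|\Phi\|\le\ve\exp\big(CnL/(\theta\lambda)\big)$.
\end{lem}

\begin{proof}
First let $\Psi_0\ne0$ be a cusp form of weight $K>0$. Put $\alpha=\theta\lambda/(4K)$ and $u=|\Psi_0|_K^\alpha$, and scale $\Psi_0$ so that $\int u^2=1$. Away from the zeros we have $y^2(\partial_x^2+\partial_y^2)\log|\Psi_0|_K=-K/2$, and therefore
$$y^2(\partial_x^2+\partial_y^2)u^2=4|\nabla u|^2-\alpha Ku^2.$$
Integrate this over $X$ with small neighbourhoods of the zeros and cusps removed. The boundary terms tend to $0$, so $\int|\nabla u|^2=\alpha K/4$. If $u_0$ is the mean of $u$, it follows that $\int(u-u_0)^2\le\theta/16$ and $u_0^2\ge15/16$. The triangle inequality in $L^2$ of the image of $\mathcal U$ now gives $\sup_{\mathcal U}u\ge1/2$. On the other hand, $|\Psi_0|^{2\alpha}$ is subharmonic and $\alpha K\le1$, so $u^2\le C\mu$ where $Y\le2$. Thus
\begin{equation}\label{cusp}
\|\Psi_0\|\le(C\mu)^{2K/(\theta\lambda)}\sup_{\mathcal U}|\Psi_0|_K,
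\end{equation}
with an absolute constant $C$.

Now let $\Psi=\Delta^\nu\Phi$, where $\nu\le Cn$ is an integer with $\pi\nu\ge An$ and $K=\kappa+12\nu\ge3$. Then $|\Psi|_K$ is bounded and $y|\partial\Psi/\partial\bar\t|_K\le C^n\ve$. Let $\Psi_0$ be the orthogonal projection of $\Psi$ to the cusp forms. These form the kernel in $L^2$ of the lowering operator $\mathcal L=-2iy^2\partial/\partial\bar\t$. The commutation relation for the Maass operators gives $\mathcal L\mathcal L^*=\Delta_{K-2}+K-2\ge1$, where $\Delta_{K-2}\geq 0$ is the Laplacian of weight $K-2$. Hence the $L^2$-norm of $\Psi-\Psi_0$ is at most that of $\mathcal L\Psi$, which is at most $C^n\ve$. (This is H\"ormander's estimate \cite{Hor} in our setting.)

The disc of radius $y/2$ about $\t$ maps to $X$ with multiplicity $O(Y(\t))$. So the Cauchy--Pompeiu formula on this disc gives $|\Psi-\Psi_0|_K\le C^n\mu\ve$ wherever $Y\le20\mu$. The lemma follows from this, (\ref{cusp}) and (\ref{delta}).
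\end{proof}

\section{Period functions}

Let $c$ be the least positive lower left entry of an element of $\G$. The region $y>1/c$, taken modulo translation by $w$, embeds in $X$. Comparing areas, we get
\begin{equation}\label{cw}
cw\le\pi\mu/3\le2\mu.
\end{equation}
Let $\g=\sm{a}{b}{c}{d}\in\G$ have this lower left entry, and let $E$ be attached to $(g,p)$. By (\ref{Gmod}), the \emph{period function}
\begin{equation}\label{defpsi}
\psi_\g(\t)=E(\t,\s)-\bar v(\g)(c\t+d)^{-k}E(\g\t,\g\s)\qquad(\t\in\H)
\end{equation}
is independent of $\s\in\H^-$. Taking $\s=\bar\t$ gives $\psi_\g=E-E|_k\g$. We use the coordinate $z=c\t+d$, in which $\g\t=(a-1/z)/c$. Put $Y_\g=Y((i-d)/c)\le2\mu$, and consider the domain
$$\Omega=\{\,1/2<|z|<2,\ -\pi<\arg z<2\pi\,\}$$
on the Riemann surface of the logarithm. It covers the lower half of the annulus twice.

\begin{lem}\label{cont}
The function $\psi_\g$ continues holomorphically to $\Omega$. At the points with $\im z<0$ it is given by
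\begin{equation}\label{lower}
\psi_\g=R(\t)-\bar v(\g)z^{-k}R(\g\t).
\end{equation}
If $\|g\|+\|p\|_\infty\le1$, then $|\psi_\g|\le(2\mu)^Ce^{CnY_\g}$ on any fixed compact subset of $\Omega$.
\end{lem}

\begin{proof}
Define $\s_1,\s_2$ by $c\s_1+d=-4i$ and $c\s_2+d=-i/4$. Then $\im\s_1=\im\g\s_2=-4/c$, so $E(\t,\s_1)$ and $E(\g\t,\g\s_2)$ are holomorphic on the annulus $1/2<|z|<2$. For $\s$ near the segment $[\s_1,\s_2]$ put
$$I(\s)=E(\t,\s_1)+\int_{\s_1}^{\s}G(\zeta)(\t-\zeta)^{-k}d\zeta.$$
For $\t\in\H$ and $\s$ near $\s_2$, (\ref{defpsi}) says that
\begin{equation}\label{Ipsi}
I(\s)=\psi_\g(\t)+\bar v(\g)z^{-k}E(\g\t,\g\s).
\end{equation}
This identity continues $\psi_\g$ to the sector $-\pi/2<\arg z<3\pi/2$ of $\Omega$, and it remains valid there. On compact subsets of the sector, Lemma \ref{Ebound} and (\ref{growth}) give the stated bound.

Fix a point of the sector with $\im z<0$. The function $I$ continues along every path in $\H^-\setminus\{\t\}$. Near $\t$, each branch is a constant plus $(\t-\s)^{1-k}$ times a holomorphic function. The constant is unique because $k\notin\Z$. It is the same for all branches, because a small loop about $\t$ generates the fundamental group. Approaching $\t$ from $\s_1$, where $I=E(\t,\cdot)$, we find that the constant is $R(\t)$. Approaching from $\s_2$ and using (\ref{Ipsi}), we find that it is $\psi_\g+\bar v(\g)z^{-k}R(\g\t)$. This proves (\ref{lower}) in the sector. The right side of (\ref{lower}) gives the continuation to the rest of $\Omega$, and Lemma \ref{Ebound} gives the bound there.
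\end{proof}

Let $\mathcal D$ be a non-empty set of integers $d$, stable under $d\mapsto d\pm cw$, such that each $(c,d)$ is the bottom row of some $\g_d\in\G$. Let $r$ be the number of its classes modulo $cw$, and let $\mathfrak j$ be the largest difference between consecutive elements. Put
$$\mathcal U_d=\{\t:|c\t+d-3i/2|\le1/4\},\qquad\mathcal U=\bigcup_{d\in\mathcal D}\mathcal U_d,\qquad\Lambda=\frac{\mathfrak j^2\mu L}{r\lambda}.$$
The discs $\mathcal U_d$ are disjoint and lie in $1/c<y<2$. Hence $Y\le2\mu$ on $\mathcal U$, and the image of $\mathcal U$ in $X$ has measure $\gg r/\mu$. When $\mathcal D$ is a single class, (\ref{cw}) and $\lambda\gg\mu^{-2}$ give
\begin{equation}\label{single}
\Lambda\ll\mu^6.
\end{equation}

\begin{prop}\label{key}
If $|\psi_{\g_d}|\le\delta e^{AnY}$ on $\mathcal U_d$ for all $d\in\mathcal D$, then
$$\|g\|+\|p\|_\infty\le\delta e^{Cn\Lambda}.$$
\end{prop}

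\begin{proof}
We may assume that $\|g\|+\|p\|_\infty=1$ and $0<\delta\le1$. We write $\varphi\preceq\ve$ for $|\varphi|\le(2\mu)^{Cn}e^{CnY}\ve$.

We first estimate $R$. By Lemma \ref{cont} and the two-constants theorem, $\psi_{\g_d}$ is at most $(2\mu)^Ce^{CnY_{\g_d}}\delta^\eta$ on any fixed compact subset of $\Omega$. Let $\psi_+$ and $\psi_-$ be its two values over a point of the lower half-annulus, with $\arg z<0$ and $\arg z>\pi$ respectively. By (\ref{lower}),
\begin{equation}\label{mono}
(1-e^{-2\pi ik})R(\t)=\psi_--e^{-2\pi ik}\psi_+ .
\end{equation}
Since $k\notin\Z$, we obtain $R\preceq\delta^\eta$ on each segment $c\t+d\in[1,3/2]-i/4$ with $d\in\mathcal D$.

These segments lie on the boundary of the half-plane $\im\t<-1/(4c)$. They have length $1/(2c)$, and consecutive ones are at most $\mathfrak j/c$ apart. By the Poisson formula, their union has harmonic measure $\gg\mathfrak j^{-2}$ at every point with $\im\t\le-1/(3c)$. By Lemma \ref{Ebound} and (\ref{delta}), we can choose an integer $\nu$ with $n\le\nu\le Cn$ such that $R(\t)\Delta(-\t)^\nu$ is at most $(2\mu)^{Cn}$ on the boundary and at most $(2\mu)^{Cn}\delta^\eta$ on the segments. This function is bounded in the half-plane by (\ref{defR}). The two-constants theorem and (\ref{delta}) therefore give
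$$R\preceq\delta_1:=\delta^{\eta/\mathfrak j^2}\qquad\text{for}\quad 1/(3c)\le-\im\t\le10.$$
Reading off the Fourier coefficients of $R$ on the line $\im\t=-1$, we obtain
\begin{equation}\label{psmall}
\|p\|_\infty\le(2\mu)^{Cn}\delta_1 .
\end{equation}
We also obtain $R_1\preceq\delta_1$ in the same strip, and $|R_1(\t)|\le(2\mu)^{Cn}\delta_1e^{2\pi\im\t}$ for $\im\t\le-2$.

Next we pass from $R_1$ to $G_1$. Fix a positive integer $l\ge2-k$. By (\ref{defR}) and Euler's integral, $G_1(\t)$ equals a constant depending only on $k$ and $l$ times
$$\int_{-i\infty}^{\t}R_1^{(l)}(\zeta)(\t-\zeta)^{l+k-2}d\zeta.$$
Integrate along the standard path, and bound $R_1^{(l)}$ by Cauchy's inequality on discs of radius $1/(10c)$. This gives
\begin{equation}\label{G1small}
G_1\preceq\delta_1\qquad\text{for}\quad1/(2c)\le-\im\t\le2.
\end{equation}

It remains to treat $G_0$. For $\g=\g_d$, the function $G_0(\t)-\bar v(\g)z^{k-2}G_0(\g\t)$ is holomorphic on $\Omega$ and at most $\mu e^{Cn}$ there. By (\ref{Gmod}) and (\ref{G1small}), it is $\preceq\delta_1$ on the disc $|z+i|\le1/10$ with $\arg z<0$. Apply the two-constants theorem on $\Omega$, and compare the two sheets as in (\ref{mono}). We get $G_0\preceq\delta_1^\eta$ on the disc $|z+3i/2|\le1/4$. Together with (\ref{G1small}), this shows that $g\preceq\delta_1^\eta$ on $\mathcal U$. Lemma \ref{remez} for $g$, combined with (\ref{psmall}), now yields
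$$1\le\delta^{\eta/\mathfrak j^2}\exp\big(Cn\mu L/(r\lambda)\big).$$
Hence $1\le\delta e^{Cn\Lambda}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $\mathcal D$ and $\Lambda$ be as in Section 3. We prove that there are constants $C_1,C$ such that every $F$ of type $n$ satisfies
\begin{equation}\label{stable}
\|F\|+\|\xi_kF\|\le e^{Cn\Lambda}\sum_{n<m\le N}|c^+(m)|\qquad\text{whenever}\quad N\ge C_1nc\Lambda.
\end{equation}

Let $g=\xi_kF$ and $T=\sum_{m>n}c^+(m)q^m$, and choose $p$ by (\ref{split}) so that $F=E+T$. We may scale $F$ so that $\|F\|+\|g\|+\|p\|_\infty=1$. Let $\Sigma$ be the sum in (\ref{stable}). We may assume that $\Sigma\le1$.

The terms of $T$ with $m\le N$ contribute at most $\Sigma$ on $\H$. Since $T=F-E$, Lemma \ref{Ebound} shows that the remaining tail satisfies the hypotheses of Lemma \ref{decay} with $A=C$ and $B=\mu e^{Cn}$. Therefore
$$|T|\le\delta e^{CnY}\quad\text{for}\quad\frac1{2c}\le y\le2,\qquad\text{where}\quad\delta=\Sigma+(2\mu)^Ce^{-\pi N/(2c)}.$$
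Both $\mathcal U_d$ and $\g_d\mathcal U_d$ lie in this strip. As $F$ is modular, $\psi_{\g_d}=T|_k\g_d-T$. So Proposition \ref{key} gives
$$\|g\|+\|p\|_\infty\le\delta e^{Cn\Lambda}.$$
By Lemma \ref{Ebound}, the function $F=E+T$ satisfies $|F|_k\le\delta e^{Cn\Lambda}e^{CnY}$ on $\mathcal U$. By (\ref{growth}), the same bound holds on all of $\H$ for $y|\partial F/\partial\bar\t|_k=\frac12|g|_{2-k}$. Lemma \ref{remez} then gives $\|F\|\le\delta e^{Cn\Lambda}$. Altogether,
$$1\le e^{Cn\Lambda}\big(\Sigma+e^{-\pi N/(2c)}\big).$$
If $C_1$ is large, the second term contributes at most $1/2$, and (\ref{stable}) follows.

Taking $\mathcal D$ to be a single class, we obtain Theorem \ref{main1} (2) from (\ref{cw}) and (\ref{single}). For $\G=\G_0(M)$ we have $c=M$, $w=1$ and $\lambda\ge3/16$, and we let $\mathcal D$ consist of all integers prime to $M$. Then
$$\frac\mu r=\prod_{p\mid M}\frac{p+1}{p-1}\ll\log2M,$$
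and $\mathfrak j\ll(\log2M)^2$ by Iwaniec's bound for the Jacobsthal function \cite{Iw}. Hence $\Lambda\ll(\log2M)^6$, which proves Theorem \ref{main1} (1). If $M$ has a bounded number of prime factors, we even have $\Lambda\ll\log2M$.

As for optimality, the Riemann--Roch theorem shows that the weakly holomorphic forms of type $n$ with a given multiplier of weight $k$ form a space of dimension at least $(n-C)\mu$. On $\G_0(M)$, for large $n$, some non-zero form in this space therefore has $c^+(m)=0$ for $n<m\le(n-C)M$.

\section{Proof of Theorem \ref{main2}}

The period function of $f$ involves the $h_i$, so it does not continue across the real line. We therefore freeze the $h_i$ at a point $\rho$, and use the values of $f$ on the orbit $\G\rho$.

By (\ref{split}), $F_i^-$ is the Eichler integral $E_i$ attached to $\xi_kF_i$ and some $p_i\in\mathcal P$. For $\rho\in\H$ put
$$g_\rho=(\im\rho)^{\ell/2}\sum_{i=1}^s\overline{h_i(\rho)}\,\xi_kF_i,\qquad p_\rho=(\im\rho)^{\ell/2}\sum_{i=1}^sh_i(\rho)p_i .$$
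The Eichler integral attached to $(g_\rho,p_\rho)$ is $E_\rho=(\im\rho)^{\ell/2}\sum h_i(\rho)E_i$. The completion $\widehat f=h_0+\sum h_iF_i$ has weight $k+\ell$ and satisfies
\begin{equation}\label{hat}
\widehat f(\t)=f(\t)+y^{-\ell/2}E_\t(\t),\qquad y\,|\partial\widehat f/\partial\bar\t|_{k+\ell}(\t)=\tfrac12|g_\t|_{2-k}(\t).
\end{equation}

The function $W(\rho)=\|g_\rho\|+\|p_\rho\|_\infty$ is $\G$-invariant. Each of its two terms is the supremum of $|h|_\ell(\rho)$ over a family of weakly holomorphic forms $h$ of type $n$. So (\ref{growth}) and Lemma \ref{remez} can be applied to $W$, one member of the family at a time. In particular, if $W_0=\sup_{Y\le2}W$, then
\begin{equation}\label{W}
W(\rho)\le e^{CnY(\rho)}W_0.
\end{equation}
If $\|\widehat f\|+W_0=0$, the conclusions of the theorem follow by analytic continuation. We therefore assume that $\|\widehat f\|+W_0=1$ and derive a contradiction. By (\ref{hat}), (\ref{W}) and Lemmas \ref{Ebound} and \ref{decay},
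\begin{equation}\label{fsmall}
|f(\t)|\le\mu y^{-C}e^{CnY(\t)-\pi Ny}\qquad(y\le2).
\end{equation}

Fix $\g=\sm{a}{b}{c}{d}$ as in Section 3, and let $\psi_\rho=E_\rho-E_\rho|_k\g$. Put
$$P=\lceil C_2n\mu^6\rceil,\qquad Q=(C_3c\mu P)^{1/2}.$$
Here $C_3$ is a large absolute constant, and $C_2\geq 1$ will be chosen at the end. The constants $C,\eta$ below do not depend on $C_2$.

Consider the interval of length $1/(100c)$ centred at $(1-d)/c$. By M\"obius inversion it contains $\gg Q^2/c$ reduced fractions with denominator in $[Q,2Q]$, since the error term is $O(Q\log Q)$. Thus it contains at least $\mu P$ of them. Write each as $\beta\infty$, where $\beta\in SL_2(\Z)$ has bottom row $(c',d')$ with $0\le d'<c'$. Among these matrices there are $P$, say $\beta_1,\dots,\beta_P$, in a single coset $\G\beta_1$. We number them so that the $\beta_l\infty$ increase.

Let $\mathcal V$ be the disc $|\rho_0-33i/2|\le1/4$. For $\rho_0\in\mathcal V$ put
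$$\rho=\beta_1\rho_0,\qquad\t_l=\beta_l\rho_0\in\G\rho,\qquad z_l=c\t_l+d.$$
We have $|\t_l-\beta_l\infty|\le1/(16Q^2)$, and the fractions are at least $1/(4Q^2)$ apart. Hence
\begin{equation}\label{nodes}
|z_l-1|\le\frac1{100},\qquad\operatorname{Re}(z_{l+1}-z_l)\ge\frac c{8Q^2}=\frac1{8C_3\mu P}.
\end{equation}
Moreover $\im\t_l\asymp\im\g\t_l\asymp Q^{-2}$, and $Y\le17$ at all these points.

For every $\beta\in\G$, the modularity of $\widehat f$ and of the $h_i$ gives
$$(f|_{k+\ell}\beta)(\rho)=\widehat f(\rho)-(\im\rho)^{-\ell/2}(E_\rho|_k\beta)(\rho).$$
Subtracting the identities for $\beta=\beta_l\beta_1^{-1}$ and $\beta=\g\beta_l\beta_1^{-1}$, we get
$$|\psi_\rho|_k(\t_l)\le|f|_{k+\ell}(\t_l)+|f|_{k+\ell}(\g\t_l).$$
So (\ref{fsmall}) implies
$$|\psi_\rho(\t_l)|\le\ve:=\mu Q^Ce^{Cn-\eta N/Q^2}\qquad(1\le l\le P).$$

By Lemma \ref{cont} and (\ref{W}), $\psi_\rho$ is holomorphic in $z$ and at most $e^{Cn\mu}$ on any fixed compact subset of $\Omega$. This includes the disc $|z-1|\le1/4$ with $\arg z$ near $0$. We interpolate at the nodes $z_l$. By (\ref{nodes}), the $l$-th Lagrange polynomial is at most
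$$\frac{(8C_3\mu P)^{P-1}}{(l-1)!\,(P-l)!}\le(C\mu)^P$$
on $|z-1|\le1/100$. Hermite's formula for the remainder, taken on the circle $|z-1|=1/4$, then gives
$$|\psi_\rho|\le(C\mu)^P\ve+e^{Cn\mu}12^{-P}\qquad(|z-1|\le1/100).$$
By (\ref{cw}) we have $Q^2P\mu\ll C_2^2n^2\mu^{15}$. Hence the first term is at most $e^{-P}$ once the constant in the theorem is large in terms of $C_2$.

The two-constants theorem on $\Omega$ now gives $|\psi_\rho|\le e^{Cn\mu-\eta P}$ on $\mathcal U_d$. Since $E_\rho$ is invariant under the slash action of $\sm1w01$, the corresponding bound holds for every element of $\mathcal D=d+cw\Z$. Proposition \ref{key} and (\ref{single}) yield
$$W(\rho)\le e^{Cn\mu^6-\eta P}\qquad(\rho\in\beta_1\mathcal V).$$
The image of $\beta_1\mathcal V$ in $X$ has measure $\gg1/\mu$. So Lemma \ref{remez}, applied in the variable $\rho$, gives $W_0\le e^{Cn\mu^6-\eta P}$.

Finally we apply Lemma \ref{remez} to $\widehat f$ and the disc $|\t-3i/2|\le1/4$. Its hypotheses hold with $\theta\gg1/\mu$ and with $e^{Cn\mu^6-\eta P}$ in place of $\ve$. Indeed, the bound on the disc follows from (\ref{hat}), (\ref{fsmall}) and Lemma \ref{Ebound}, and the bound for the derivative follows from (\ref{hat}), (\ref{W}) and (\ref{growth}). We conclude that
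$$1=\|\widehat f\|+W_0\le e^{Cn\mu^6-\eta P}.$$
This is false for large $C_2$, and Theorem \ref{main2} is proved.

To see that the exponent of $n$ is optimal, take $\G=\G_0(4)$, $k=1/2$ and $\ell=0$. Consider the products $j^if_d$ with $0\le i<n$ and $0<d<n$. The completions of these $f_d$ have type $n$, as we check in Section 6. The $j^i$ are linearly independent and so are the shadows $g_d$. Hence the last assertion of Theorem \ref{main2} shows that the products are linearly independent. There are $n^2/2+O(n)$ of them, and their exponents are integers greater than $-n$. Some non-zero combination therefore vanishes to order at least $n^2/2-O(n)$.

\section{Proof of Theorem \ref{main3}}

Let $f$ be as in (1). By \cite{JKK1} there is a harmonic weak Maass form $F$ of weight $3/2$ in the plus space such that $\xi_{3/2}F=f$ and $F^+$ has no negative exponents. We may write $F(\t)=F_0(4\t)+F_1(4\t)$, where $(F_0,F_1)$ transforms under the full metaplectic group by a unitary Weil representation (see \cite[Section 2]{BDE}). This vector and its shadow have poles of order less than $n/4$. Since $Y(4\t)\le4Y(\t)$, it follows that $F$ has type $n$.

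By \cite[Theorem 1.1]{BDE}, in the half-integral weight version proved in that paper, there is an absolute constant $\kappa_0\ne0$ such that
$$(h,\xi_{3/2}F)^{reg}=\kappa_0\sum_ma(m)c^+(-m)\qquad\text{for all }h=\sum_m a(m)q^m\in M^!_{1/2}.$$
As $f_D=q^D+O(q)$, we get $(f_D,f)^{reg}=\kappa_0c^+(|D|)$ for $D<-n$ (compare \cite[Section 5]{JKK2}). The remaining $c^+(m)$ with $m>n$ vanish by the plus space condition. Now (\ref{stable}) for $\G_0(4)$ gives
$$\|f\|\le e^{Cn}\sum_{-Cn\le D<-n}|(f_D,f)^{reg}|.$$
Since $x_d$ is the coefficient of $q^d$ in $f$ and $d\le0$, integration along $y=1$ shows that $|x_d|\le\|f\|$. This proves (1).

For (2), we use \cite{DIT} to choose $F$ of weight $1/2$ in the plus space with $\xi_{1/2}F=g$ and $F^+=O(q)$. As $g_D=q^{-D}+O(1)$, the corresponding pairing formula shows that $(g_D,g)^{reg}$ is a fixed non-zero multiple of $c^+(D)$ for $D>n$. The rest of the argument is unchanged.

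\end{document}
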